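\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\divi}{\operatorname{div}}

\begin{document}

\title[Brunn--Minkowski inequalities for moduli spaces]
{Brunn--Minkowski inequalities for the moduli spaces of weighted pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

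\begin{abstract}
We study the CM volume of a moduli space of pairs $(X,\sum a_{i}D_{i})$ as a
function of the weights $a_{i}$. For stable pairs of any dimension, we prove
that it satisfies a Brunn--Minkowski inequality across all walls, with the
best possible exponent. For proportional log canonical classes we prove a
stronger inequality, which continues through the Calabi--Yau wall to
K-moduli spaces. Consequently, among hyperbolic cone surfaces of a given
area, the Weil--Petersson volume is largest when the cone angles are equal.
\end{abstract}

\maketitle


\section{Introduction}\label{sec-introduction}

A compact moduli space of pairs $(X,\sum a_{i}D_{i})$ depends on the choice
of the weights $a_{i}$. The basic example is Hassett's space $\Mbar_{g,a}$ of
weighted pointed stable curves (\cite{Hassett}). In higher dimension there
are the moduli spaces of stable pairs (\cite{Kollar, KP}), such as those of
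weighted hyperplane arrangements (\cite{Alexeev}), and the K-moduli spaces of
log Fano pairs (\cite{LXZ, Xu}). Each of them carries a natural ample class,
the CM class (\cite{LXZ, PX, XZ}). Its top self-intersection is the
\emph{volume} of the moduli space, the algebraic counterpart of the
Weil--Petersson volume.

When the weights cross a wall, the moduli space and its universal family
undergo birational modifications, and these have been studied in depth
(\cite{ABIP, ADL, Hassett}). Much less is known about the resulting change
of the volume. We consider the following problem. It is not, to our
knowledge, a previously recorded conjecture.

\begin{problem}\label{prb-main}
Is the volume a log-concave function of the weights, across all walls? For
which weights with a given sum is it largest?
\end{problem}

The earlier results closest to this problem concern curves. Let
$\kappa_{a}=\pi_{*}\big((\omega_{\pi}+\sum a_{i}\sigma_{i})^{2}\big)$, where
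$\pi$ is the universal curve over $\Mbar_{g,a}$ with sections $\sigma_{i}$,
and set $V_{g,n}(a)=\int\kappa_{a}^{3g-3+n}$.

\begin{theorem}[Anagnostou, Mullane and Norbury \cite{AMN}]\label{thm-AMN}
Up to a positive factor depending only on $g$ and $n$, the number
$V_{g,n}(a)$ is the Weil--Petersson volume of the moduli space of hyperbolic
surfaces of genus $g$ with cone angles $2\pi(1-a_{i})$. It is continuous in
$a$ and is a polynomial on each chamber.
\end{theorem}

On the chamber containing $(1,\cdots,1)$ this is Mirzakhani's polynomial
(\cite{Mirzakhani}). There $\kappa_{a}=\kappa_{1}-\sum(1-a_{i})^{2}\psi_{i}$,
and log-concavity is a direct consequence of the Khovanskii--Teissier
inequalities. But crossing the wall $\sum_{i\in I}a_{i}=1$ adds the
\emph{convex} term $(1-\sum_{i\in I}a_{i})^{2}\delta_{0,I}$ to $\kappa_{a}$,
and this argument stops working. For points on $\PP^{1}$ with
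$\sum a_{i}\le 2$, the volumes were computed by McMullen and Tambasco
(\cite{McMullen, Tambasco}). In this range the moduli spaces are GIT
quotients, whose volumes are log-concave by a theorem of Okounkov
(\cite{Okounkov}).

To state our results, fix a finitely generated field $\kk$ of transcendence
degree $d\ge1$ over $\CC$, a normal projective variety $X$ of dimension
$m\ge1$ over $\kk$, and effective divisors $D_{1},\cdots,D_{n}$ on $X$. One
should think of the generic member of a family with $d$ parameters. Write
$\Delta_{a}=\sum a_{i}D_{i}$. We call $a\in\QQ_{\ge0}^{n}$ \emph{stable} if
$(X,\Delta_{a})$ is log canonical and $K_{X}+\Delta_{a}$ is ample, and
\emph{Fano} if $(X,\Delta_{a})$ is a K-semistable log Fano pair. In both
cases the family has a volume $V(a)$ (Definition \ref{def-volume}).

\begin{theorem}\label{thm-stableintro}
The function $V^{1/((m+1)d)}$ is concave on the set of stable weights. It is
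strictly concave on any segment whose ends $a,b$ have positive volume, unless
$K_{X}+\Delta_{a}$ and $K_{X}+\Delta_{b}$ are numerically proportional.
\end{theorem}

The exponent is the best possible for all $m$ and $d$ (Remark
\ref{rmk-sharp}). In the proportional case more is true. Put
\[
	v(a)=\big|(K_{X}+\Delta_{a})^{m}\big|,\qquad
	W(a)=\frac{V(a)^{1/d}}{v(a)}.
\]

\begin{theorem}\label{thm-proportionalintro}
Let $0<t<1$ be rational, and suppose that each of $a$, $b$ and $c=(1-t)a+tb$
is either stable or Fano. If $K_{X}+\Delta_{a}$ and $K_{X}+\Delta_{b}$ are
numerically proportional, with a factor of either sign, then
\[
	W(c)\ge(1-t)W(a)+tW(b).
\]
\end{theorem}

The proportionality is automatic for curves, hyperplane arrangements and
hypersurfaces in $\PP^{m}$. For these families, the normalized volumes of the
K-moduli spaces and of the moduli spaces of stable pairs are therefore values
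of a single concave function. Without proportionality the inequality fails,
already for surfaces (Remark \ref{rmk-surface}). For curves we obtain the
answer to the second question of Problem \ref{prb-main}. Note that fixing
$\sum a_{i}$ amounts to fixing the area of the cone surface.

\begin{corollary}\label{cor-curves}
Let $3g-3+n\ge1$, and let $0<a_{i}\le1$ be rational weights with
$2g-2+\sum a_{i}>0$.
\begin{enumerate}
	\item If two unequal weights are moved closer together with their sum
	fixed, then $V_{g,n}$ does not decrease. For $g\ge1$ it increases
	strictly.
	\item Let $\bar{a}$ be the vector of equal weights with the same sum as
	$a$. Then $V_{g,n}(a)\le V_{g,n}(\bar{a})$, with equality only for
	$a=\bar{a}$.
\end{enumerate}
\end{corollary}

\medskip

Let us describe the argument. We never compare the moduli spaces for $a$, $b$
and $c$ with each other. Instead we take a general one-parameter family and
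complete it in three ways, one for each weight. Let $L_{a},L_{b},L_{c}$ be
the relative log canonical classes, pulled back to a common resolution. For
stable weights they are nef, and we show that
\[
	G=L_{c}-(1-t)L_{a}-tL_{b}
\]
is effective. Hence the CM degree $L_{c}^{m+1}$ exceeds
$((1-t)L_{a}+tL_{b})^{m+1}$ by the intersection of an effective divisor with
nef classes. This way of bounding the degree of a tautological class was used
for families of curves by Fedorchuk and Moon (\cite{Fedorchuk, Moon}). We
then apply the Khovanskii--Teissier inequalities twice, first on the total
space of the family and then on the base.

For Theorem \ref{thm-proportionalintro} we use the exact coefficients of $G$.
The inequality needed over a curve is a form of the principle that the stable
or K-semistable completion minimizes the CM degree (\cite{Hattori, WX}). We
prove it directly, because the log canonical divisor for one weight need not
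be $\QQ$-Cartier on the completion for another. In the Fano case we use the
basis type divisors of Blum and Xu (\cite{BX}). An arithmetic relative of this
one-parameter statement is the concavity of canonical heights, due to
Andreasson and Berman (\cite{AB}).

\medskip

Section \ref{sec-preliminaries} recalls the results on moduli spaces and nef
classes that we use, and proves three lemmas. The theorems and the corollary
are proved in Section \ref{sec-proof}, which ends with examples.


\section{Preliminaries}\label{sec-preliminaries}

\subsection{Moduli spaces of weighted pairs}\label{sec-moduli}
We keep the notation of the introduction. The variety $X$ is assumed to be
geometrically integral. K-semistability and numerical equivalence on $X$ are
understood over the algebraic closure of $\kk$. The stable weights form a
convex subset of $\QQ^{n}$.

Let $B$ be a smooth curve over $\CC$. By a \emph{family} over $B$ we mean a
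flat projective morphism $(Z,\Delta)\to B$ of relative dimension $m$ with
connected fibers, where $Z$ is normal, $\Delta\ge0$, and $(Z,\Delta+Z_{s})$
is log canonical for every $s\in B$. Then the fibers $Z_{s}$ are reduced and
$\Delta$ has no vertical component. Put $L=K_{Z/B}+\Delta$. The family is
\emph{stable} if $L$ is relatively ample. It is \emph{Fano} if $-L$ is
relatively ample and every fiber is a K-semistable klt pair.

\begin{theorem}\label{thm-moduli}
Fix the dimension, the degree of the log canonical class, and a common
denominator for the coefficients.
\begin{enumerate}
	\item \textup{(\cite{Kollar, KP, PX})} Stable pairs have a projective
	coarse moduli space. It carries an ample $\QQ$-line bundle whose degree
	on a stable family over a complete curve is $L^{m+1}$. For such a family
	$L$ is nef \textup{(\cite{Fujino}, \cite[Theorem 2.13]{PX})}.
	\item \textup{(\cite{LXZ, Xu, XZ})} K-semistable log Fano pairs have a
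	projective good moduli space. It carries an ample $\QQ$-line bundle whose
	degree on a Fano family over a complete curve is $-(-L)^{m+1}$.
	\item \textup{(\cite{Kollar, LXZ, Xu})} After a finite base change, a
	stable or Fano family over an open curve extends to a family of the same
	kind over the complete curve.
\end{enumerate}
\end{theorem}

The line bundles in (1) and (2) are the \emph{CM classes}. Let $T$ be a smooth
projective variety with function field $\kk$. If $a$ is stable or Fano, then
$(X,\Delta_{a})$ defines a rational map from $T$ to the corresponding moduli
space. After blowing up $T$ we may assume that it is a morphism.

\begin{definition}\label{def-volume}
Let $\lambda_{a}$ be the pull-back of the CM class to $T$. The \emph{volume}
is $V(a)=\lambda_{a}^{d}$.
\end{definition}

The class $\lambda_{a}$ is nef and $V(a)$ does not depend on $T$. The volume
is positive exactly when the moduli map is generically finite onto its image.
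If $T$ maps birationally onto a component of the moduli space, then $V(a)$ is
the CM volume of that component.

We will need the following property of a K-semistable log Fano pair
$(S,\Gamma)$. A divisor of \emph{$k$-basis type} is a divisor
$\frac{1}{kN}\sum_{i=1}^{N}\{\phi_{i}=0\}$, where $\phi_{1},\cdots,\phi_{N}$ is
a basis of $H^{0}(S,-k(K_{S}+\Gamma))$.

\begin{theorem}[\cite{BJ, FO, Xu}]\label{thm-delta}
Let $0<\theta<1$. For all sufficiently large and divisible $k$, the pair
$(S,\Gamma+\theta D)$ is klt for every divisor $D$ of $k$-basis type.
\end{theorem}

\subsection{Completions of a one-parameter family}\label{sec-families}
Let $0<t<1$ be rational, and suppose that each of $a$, $b$ and $c=(1-t)a+tb$
is stable or Fano. The letter $e$ will stand for any one of these weights.
Choose $T$ so that all three moduli maps are morphisms. Choose a dense open
set $T^{\circ}\subset T$ over which $X$ and the $D_{i}$ spread out to flat
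families, so that for each $e$ the fibers are normal pairs of the same kind
as $(X,\Delta_{e})$. We shrink $T^{\circ}$ so that all $\QQ$-linear relations
among the three classes $K_{X}+\Delta_{e}$ also spread out.

Take an irreducible curve in $T$ which meets $T^{\circ}$. By Theorem
\ref{thm-moduli}, it has a finite cover $B$, smooth and complete, carrying
three families
\[
	f_{e}:(X_{e},\Delta_{e})\to B,\qquad e=a,b,c,
\]
which complete the given ones. Over a dense open set $B^{\circ}\subset B$ the
three varieties $X_{e}$ are identified, and there
$\Delta_{c}=(1-t)\Delta_{a}+t\Delta_{b}$. We call such a map $B\to T$ a
\emph{test curve}. Our inequalities between degrees are homogeneous, so
passing to the finite cover does not affect them.

Let $Y$ be a common resolution of the $X_{e}$, with morphisms
$p_{e}:Y\to X_{e}$, and let $F$ be the class of a fiber of $Y\to B$. Set
\[
	L_{e}=p_{e}^{*}(K_{X_{e}/B}+\Delta_{e}),\qquad
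	G=L_{c}-(1-t)L_{a}-tL_{b},
\]
where the canonical divisors are push-forwards of a fixed divisor $K_{Y/B}$.
The product of $F$ with $m$ of the classes $L_{e}$ is the corresponding
intersection number on $X$.

If $E$ is an irreducible component of a fiber $X_{c,s}$, let $A_{e}(E)$ be its
log discrepancy with respect to $(X_{e},\Delta_{e}+X_{e,s})$. Then
$A_{e}(E)\ge0$, with equality when $s\in B^{\circ}$.

\begin{lemma}\label{lem-comparison}
We have
\[
	p_{c*}G=\sum_{E}\big((1-t)A_{a}(E)+tA_{b}(E)\big)E,
\]
where $E$ runs over the components of the fibers of $f_{c}$.
\end{lemma}
\begin{proof}
Write $L_{e}=K_{Y/B}+\Gamma_{e}$, so that
$G=\Gamma_{c}-(1-t)\Gamma_{a}-t\Gamma_{b}$. Over $B^{\circ}$ we have $G=0$.
Hence $G$ is vertical. A component $E$ of $X_{c,s}$ has multiplicity one in
the fiber, so
\[
	A_{e}(E)=1-(\ord_{E}\Gamma_{e}+1)=-\ord_{E}\Gamma_{e}.
\]
Finally $\ord_{E}\Gamma_{c}=0$, because $\Delta_{c}$ has no vertical component.
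\end{proof}

\subsection{Intersection numbers of nef classes}\label{sec-nef}
Let $\alpha,\beta$ be nef classes on a projective variety of dimension $r$.
The Khovanskii--Teissier inequalities (\cite[Section 1.6]{Lazarsfeld}) say
that the sequence $\alpha^{r-k}\beta^{k}$ is log-concave and that
\begin{equation}\label{eqn-KT}
	\alpha^{r-k}\beta^{k}\ge(\alpha^{r})^{1-k/r}(\beta^{r})^{k/r}.
\end{equation}
If $\alpha$ and $\beta$ are big and equality holds for some $0<k<r$, then the
sequence is geometric and $\alpha,\beta$ are numerically proportional
(\cite[Theorem D]{BFJ}). For $r=1$ any two big classes are proportional.

\begin{lemma}\label{lem-hodge}
With $Y$ and $F$ as above, let $N$ be a product of $m-1$ nef classes on $Y$
which are big on the general fiber. If a divisor class $M$ satisfies
$M\cdot F\cdot N=0$, then $M^{2}\cdot N\le0$.
\end{lemma}
\begin{proof}
By the Hodge index theorem, the form $Q(x,y)=x\cdot y\cdot N$ has at most one
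positive eigenvalue. Let $R$ be ample. Then $Q(F,R)>0$ and $Q(F,F)=0$, and
the Gram determinant of $M,F,R$ equals $-Q(M,M)Q(F,R)^{2}$. If $Q(M,M)>0$,
the Gram matrix has exactly one positive eigenvalue, so its determinant is
nonnegative. This is a contradiction.
\end{proof}

The next lemma passes from degrees on curves to volumes.

\begin{lemma}\label{lem-volume}
Let $\alpha_{0},\alpha_{1},\beta$ be nef $\QQ$-classes on $T$, and let
$p\ge1$. Suppose that
\begin{equation}\label{eqn-oncurves}
	(\beta\cdot B)^{1/p}\ge(1-t)(\alpha_{0}\cdot B)^{1/p}
	+t(\alpha_{1}\cdot B)^{1/p}
\end{equation}
for every irreducible curve $B$ meeting $T^{\circ}$. Then
\[
	(\beta^{d})^{1/pd}\ge(1-t)(\alpha_{0}^{d})^{1/pd}
	+t(\alpha_{1}^{d})^{1/pd}.
\]
If equality holds and $\alpha_{0},\alpha_{1}$ are big, then the three classes
are numerically proportional.
\end{lemma}
\begin{proof}
Let $R$ be ample and put $\beta_{\epsilon}=\beta+\epsilon R$ for rational
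$\epsilon>0$. A multiple of $\beta_{\epsilon}^{d-1}$ is the class of a general
complete intersection curve, so \eqref{eqn-oncurves} holds with
$\beta_{\epsilon}^{d-1}$ in place of $B$. We have
\[
	\beta_{\epsilon}^{d}\ge\beta\cdot\beta_{\epsilon}^{d-1},\qquad
	\alpha_{i}\cdot\beta_{\epsilon}^{d-1}\ge
	(\alpha_{i}^{d})^{1/d}(\beta_{\epsilon}^{d})^{(d-1)/d}.
\]
Substitute these bounds, divide by $(\beta_{\epsilon}^{d})^{(d-1)/pd}$, and let
$\epsilon\to0$. This gives the inequality.

If $\alpha_{0},\alpha_{1}$ are big, then so is $\beta$, and the same
computation can be made with $\epsilon=0$. Equality then forces
$\alpha_{i}\cdot\beta^{d-1}=(\alpha_{i}^{d})^{1/d}(\beta^{d})^{(d-1)/d}$ for
$i=0,1$. So each $\alpha_{i}$ is proportional to $\beta$.
\end{proof}


\section{Proofs of the theorems}\label{sec-proof}
The notation of Section \ref{sec-families} is in force throughout. We start
with Theorem \ref{thm-stableintro}, in the following form.

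\begin{theorem}\label{thm-stable}
Let $a,b$ be stable, let $c=(1-t)a+tb$, and put $p=m+1$. Then
\begin{equation}\label{eqn-BM}
	V(c)^{1/pd}\ge(1-t)V(a)^{1/pd}+tV(b)^{1/pd}.
\end{equation}
If $V(a),V(b)>0$ and equality holds, then $K_{X}+\Delta_{a}$ and
$K_{X}+\Delta_{b}$ are numerically proportional.
\end{theorem}

\begin{proof}
Let $B$ be a test curve. By Theorem \ref{thm-moduli}, the classes $L_{e}$ are
nef and $\lambda_{e}\cdot B=L_{e}^{p}$. In Proposition \ref{prop-effective}
below we show that $L_{c}^{p}\ge((1-t)L_{a}+tL_{b})^{p}$. Expanding and using
\eqref{eqn-KT} on $Y$, we obtain
\begin{equation}\label{eqn-chain}
\begin{split}
	\lambda_{c}\cdot B&\ge\sum_{k=0}^{p}\binom{p}{k}(1-t)^{p-k}t^{k}\,
	L_{a}^{p-k}L_{b}^{k}\\
	&\ge\Big((1-t)(\lambda_{a}\cdot B)^{1/p}
	+t(\lambda_{b}\cdot B)^{1/p}\Big)^{p}.
\end{split}
\end{equation}
Now \eqref{eqn-BM} follows from Lemma \ref{lem-volume}. The case of equality
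is Proposition \ref{prop-equality}.
\end{proof}

\begin{proposition}\label{prop-effective}
If $a$ and $b$ are stable, then $G$ is effective and
$L_{c}^{m+1}\ge((1-t)L_{a}+tL_{b})^{m+1}$.
\end{proposition}
\begin{proof}
Put $L'=(1-t)L_{a}+tL_{b}$. This class is nef, and $L_{c}$ is pulled back from
$X_{c}$. So $-G=L'-L_{c}$ is $p_{c}$-nef. By Lemma \ref{lem-comparison},
$p_{c*}G$ is effective. The negativity lemma (\cite[Lemma 3.39]{KM}) shows
that $G$ is effective. Therefore
\[
	L_{c}^{m+1}-(L')^{m+1}=G\cdot\sum_{k=0}^{m}L_{c}^{k}\,(L')^{m-k}\ge0.
	\qedhere
\]
\end{proof}

\begin{proposition}\label{prop-equality}
If $V(a),V(b)>0$ and \eqref{eqn-BM} is an equality, then $K_{X}+\Delta_{a}$
and $K_{X}+\Delta_{b}$ are numerically proportional.
\end{proposition}
\begin{proof}
Let $\gamma=\lambda_{c}^{d-1}$. As in the proof of Lemma \ref{lem-volume},
there are test curves $B_{\nu}$ and numbers $q_{\nu}>0$ such that the classes
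$B_{\nu}/q_{\nu}$ converge to $\gamma$. Compute $L_{a}^{p-k}L_{b}^{k}$ over
$B_{\nu}$ and divide by $q_{\nu}$. The resulting numbers are nonnegative, and
they are bounded by \eqref{eqn-chain}. After passing to a subsequence they
converge to a limit $s_{k}$. We have
\[
	s_{0}=\lambda_{a}\cdot\gamma>0,\qquad s_{p}=\lambda_{b}\cdot\gamma>0,
	\qquad s_{k}\ge s_{0}^{1-k/p}s_{p}^{k/p}.
\]
Taking the limit of \eqref{eqn-chain} and using \eqref{eqn-KT} on $T$, we get
\begin{align*}
	V(c)&\ge\sum_{k=0}^{p}\binom{p}{k}(1-t)^{p-k}t^{k}s_{k}
	\ge\big((1-t)s_{0}^{1/p}+ts_{p}^{1/p}\big)^{p}\\
	&\ge V(c)^{(d-1)/d}\big((1-t)V(a)^{1/pd}+tV(b)^{1/pd}\big)^{p}=V(c).
\end{align*}
Thus every step is an equality, and $s_{k}=s_{0}\rho^{k}$ for some $\rho>0$.

Let $u_{k}=(K_{X}+\Delta_{a})^{m-k}(K_{X}+\Delta_{b})^{k}$. For $0\le k\le m-1$,
Lemma \ref{lem-hodge} applies over each $B_{\nu}$ to
\[
	M=u_{k+1}L_{a}-u_{k}L_{b},\qquad N=L_{a}^{m-1-k}L_{b}^{k}.
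\]
In the limit it gives
\[
	0\ge u_{k+1}^{2}s_{k}-2u_{k}u_{k+1}s_{k+1}+u_{k}^{2}s_{k+2}
	=s_{k}(u_{k+1}-\rho u_{k})^{2}.
\]
So the sequence $u_{k}$ is geometric, and the equality case of \eqref{eqn-KT}
on $X$ finishes the proof.
\end{proof}

We turn to Theorem \ref{thm-proportionalintro}. For later use we add a
statement about equality.

\begin{theorem}\label{thm-proportional}
Suppose that each of $a$, $b$ and $c=(1-t)a+tb$ is stable or Fano, and that
$K_{X}+\Delta_{a}$ and $K_{X}+\Delta_{b}$ are numerically proportional. Then
$W(c)\ge(1-t)W(a)+tW(b)$. If $V(a),V(b)>0$ and equality holds, then
$\lambda_{a},\lambda_{b},\lambda_{c}$ are numerically proportional.
\end{theorem}

\begin{proof}
Choose an ample $\QQ$-divisor $H$ on $X$ with
$K_{X}+\Delta_{e}\equiv\chi_{e}H$. The $\chi_{e}$ are nonzero rational numbers,
and $\chi_{c}=t_{a}\chi_{a}+t_{b}\chi_{b}$, where $t_{a}=1-t$ and $t_{b}=t$.

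Let $B$ be a test curve and put $P_{e}=L_{e}/\chi_{e}$. This is the pull-back
of a relatively ample class on $X_{e}$. For either sign of $\chi_{e}$, Theorem
\ref{thm-moduli} gives
\begin{equation}\label{eqn-normalized}
	\frac{\lambda_{e}\cdot B}{v(e)}=\frac{\chi_{e}P_{e}^{m+1}}{H^{m}}.
\end{equation}
For $e=a,b$ define
\[
	J_{e}=(m+1)P_{e}P_{c}^{m}-mP_{c}^{m+1}-P_{e}^{m+1},\qquad
	S_{e}=\sum_{E}A_{e}(E)\,(E\cdot P_{c}^{m}),
\]
where $E$ runs over the components of the fibers of $f_{c}$. Intersect the
equation $L_{c}=t_{a}L_{a}+t_{b}L_{b}+G$ with $P_{c}^{m}$. By Lemma
\ref{lem-comparison} and the projection formula,
\[
	\chi_{c}P_{c}^{m+1}=\sum_{e=a,b}t_{e}\big(\chi_{e}P_{e}P_{c}^{m}+S_{e}\big).
\]
Multiply by $m+1$ and substitute
$(m+1)P_{e}P_{c}^{m}=J_{e}+mP_{c}^{m+1}+P_{e}^{m+1}$. The result is
\begin{equation}\label{eqn-defect}
	\chi_{c}P_{c}^{m+1}-\sum_{e=a,b}t_{e}\chi_{e}P_{e}^{m+1}
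	=\sum_{e=a,b}t_{e}\big(\chi_{e}J_{e}+(m+1)S_{e}\big).
\end{equation}
The right side is nonnegative by Proposition \ref{prop-minimization} below.
In view of \eqref{eqn-normalized}, Lemma \ref{lem-volume} applies with $p=1$
to the classes $\lambda_{e}/v(e)$. Both assertions follow.
\end{proof}

\begin{proposition}\label{prop-minimization}
For $e=a,b$ we have $\chi_{e}J_{e}+(m+1)S_{e}\ge0$.
\end{proposition}

\begin{proof}
The argument depends on the sign of $\chi_{e}$.

\medskip
(1) The weight $e$ is stable.

\smallskip
Since $\chi_{e}>0$ and $S_{e}\ge0$, it is enough to prove $J_{e}\ge0$. Adding a
multiple of $F$ to $P_{e}$ or to $P_{c}$ does not change $J_{e}$, so we may
assume that both classes are nef. Put $M=P_{e}-P_{c}$ and
$\varphi(x)=(P_{c}+xM)^{m+1}$. Both $P_{e}$ and $P_{c}$ have the numerical
class $H$ on $X$, so $M\cdot F\cdot(P_{c}+xM)^{m-1}=0$. By Lemma
\ref{lem-hodge},
\[
	\varphi''(x)=m(m+1)\,M^{2}\cdot(P_{c}+xM)^{m-1}\le0
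	\qquad\mbox{for }0\le x\le1.
\]
Hence $J_{e}=\varphi(0)+\varphi'(0)-\varphi(1)\ge0$.

\medskip
(2) The weight $e$ is Fano.

\smallskip
Rescaling $H$ multiplies $\chi_{e}J_{e}$ and $S_{e}$ by the same positive
number. So we may assume that $\chi_{e}=-1$, and we have to prove
$(m+1)S_{e}\ge J_{e}$.

Since $(X,\Delta_{e})$ is a klt log Fano pair, numerical and $\QQ$-linear
equivalence agree on $X$. After shrinking $B^{\circ}$, we can therefore
represent $P_{e}$ and $P_{c}$ by $\QQ$-divisors on $X_{e}$ and $X_{c}$ which
coincide over $B^{\circ}$. Then $M=P_{e}-P_{c}$ is a $\QQ$-divisor on $Y$
supported over the finite set $\Sigma=B\setminus B^{\circ}$.

Fix $0<\theta<1$ and let $k$ be sufficiently large and divisible. The sheaves
\[
	\cE_{e}=f_{e*}\cO(kP_{e}),\qquad\cE_{c}=f_{c*}\cO(kP_{c})
\]
are vector bundles of the same rank $N$. They coincide over $B^{\circ}$, and
their formation commutes with restriction to fibers. Let $s\in\Sigma$ and let
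$z$ be a local parameter at $s$. By the theorem on elementary divisors, there
are a basis $\phi_{1},\cdots,\phi_{N}$ of the stalk of $\cE_{e}$ at $s$ and
integers $w_{i}$ such that the $z^{w_{i}}\phi_{i}$ form a basis of the stalk
of $\cE_{c}$. Put $w(s)=\sum w_{i}$. Then
\begin{equation}\label{eqn-degrees}
	\sum_{s\in\Sigma}w(s)=\deg\cE_{e}-\deg\cE_{c}.
\end{equation}

The divisor
\[
	D=\frac{1}{kN}\sum_{i=1}^{N}(\divi\phi_{i}+kP_{e})
\]
is effective near $X_{e,s}$, and it restricts to a divisor of $k$-basis type
on this fiber. By Theorem \ref{thm-delta} and inversion of adjunction
(\cite[Theorem 5.50]{KM}), the pair $(X_{e},\Delta_{e}+X_{e,s}+\theta D)$ is
log canonical near $X_{e,s}$. Thus
$A_{e}(E)\ge\theta\ord_{E}(p_{e}^{*}D)$ for every component $E$ of $X_{c,s}$.
On $Y$ we have
\[
	\divi\phi_{i}+kP_{e}=\big(\divi(z^{w_{i}}\phi_{i})+kP_{c}\big)
	-w_{i}\divi z+kM.
\]
The first term on the right is effective near the fiber over $s$, and
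$\ord_{E}z=1$. It follows that
\[
	A_{e}(E)\ge\theta\Big(\ord_{E}M-\frac{w(s)}{kN}\Big).
\]
Multiply by $E\cdot P_{c}^{m}>0$ and sum over all $E$ and all $s\in\Sigma$.
For fixed $s$ the numbers $E\cdot P_{c}^{m}$ add up to $H^{m}$. So
\eqref{eqn-degrees} and the projection formula give
\[
	S_{e}\ge\theta\Big(M\cdot P_{c}^{m}
	-\frac{H^{m}}{kN}(\deg\cE_{e}-\deg\cE_{c})\Big).
\]
By Riemann--Roch,
\[
	N=\frac{H^{m}}{m!}k^{m}+O(k^{m-1}),\qquad
	\deg\cE_{e}=\frac{P_{e}^{m+1}}{(m+1)!}k^{m+1}+O(k^{m}),
\]
and likewise for $\cE_{c}$. Letting $k\to\infty$ and then $\theta\to1$, we
conclude that
\[
	S_{e}\ge(P_{e}-P_{c})\cdot P_{c}^{m}
	-\frac{P_{e}^{m+1}-P_{c}^{m+1}}{m+1}=\frac{J_{e}}{m+1}.\qedhere
\]
\end{proof}

For the strict inequalities in Corollary \ref{cor-curves} we need one explicit
family. We pull the classes $\kappa_{a}$ back to $\Mbar_{g,n}$ by Hassett's
reduction morphisms (\cite[Theorem 4.1]{Hassett}). Write $x_{+}=\max(x,0)$.

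\begin{lemma}\label{lem-testcurve}
Let $C$ be a smooth curve of genus $g$ with distinct points
$x_{2},\cdots,x_{n}$, and map $C$ to $\Mbar_{g,n}$ by letting the first point
move. Put $\chi=2g-2+\sum a_{i}$ and $r_{j}=a_{1}+a_{j}-1$. Then
\[
	\kappa_{a}\cdot C=2\chi a_{1}-2ga_{1}^{2}
	-\sum_{j=2}^{n}\big((r_{j})_{+}^{2}-(r_{j}-\chi)_{+}^{2}\big).
\]
\end{lemma}
\begin{proof}
Begin with $C\times C\to C$, marked by the diagonal and the constant sections.
Its relative log canonical class $L$ has
\[
	L^{2}=2a_{1}(\chi-a_{1})+a_{1}^{2}(2-2g)=2\chi a_{1}-2ga_{1}^{2}.
\]
The fiber over $x_{j}$ is stable if $r_{j}\le0$. Otherwise we blow up
$(x_{j},x_{j})$, which lowers $L^{2}$ by $r_{j}^{2}$. The new class has degree
$r_{j}$ on the exceptional curve, and degree $\chi-r_{j}$ on the strict
transform of the fiber. If $\chi-r_{j}\le0$, then $g=0$ and the strict
transform is a $(-1)$-curve carrying total weight at most one. Contracting it
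raises $L^{2}$ by $(r_{j}-\chi)^{2}$. The family obtained in this way is
stable.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-curves}]
We may assume $n\ge2$. Take a generically finite surjection
$T\to\Mbar_{g,n}$, and let $X$ be the generic pointed curve. Then $\lambda_{a}$
is the pull-back of $\kappa_{a}$. So $V$ is a constant multiple of $V_{g,n}$,
and it is positive. On weights with a fixed sum, $v(a)=\chi$ is constant. By
Theorem \ref{thm-proportional}, $V^{1/d}$ is concave on this set. It is also
invariant under permutations of the weights. This proves the weak
inequalities in (1) and (2), since $\bar{a}$ is the average of the
permutations of $a$.

Suppose that $a_{1}\ne a_{2}$, and let $I$ be the segment joining $a$ to the
vector obtained by exchanging $a_{1}$ and $a_{2}$. We claim that $V$ is not
constant on the rational points of $I$, provided that
\begin{equation}\label{eqn-condition}
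	\max(a_{1},a_{2})+a_{j}-1<\chi\qquad\mbox{for all }j\ge3.
\end{equation}
Suppose it is constant. By the equality statement of Theorem
\ref{thm-proportional}, the classes $\kappa_{e}$ for rational $e\in I$ are
proportional. They have the same volume, so they are numerically equal. On the
other hand, put $x=e_{1}$. By Lemma \ref{lem-testcurve} and
\eqref{eqn-condition},
\[
	\kappa_{e}\cdot C=2\chi x-2gx^{2}-\sum_{j\ge3}(x+a_{j}-1)_{+}^{2}
	+\mbox{constant}.
\]
On an interval where this function is a polynomial, it is either quadratic
with negative leading coefficient or linear with slope $2\chi>0$. So it is not
constant, and the claim is proved.

For $g\ge1$, condition \eqref{eqn-condition} always holds. A concave function
that takes the same value at both ends of $I$ and at an interior point is
constant. This gives the strict inequality in (1).

Finally, suppose that $a\ne\bar{a}$ and $V(a)=V(\bar{a})$. By concavity, $V$
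takes its maximal value at all rational points between $a$ and $\bar{a}$. So we
may assume that $a$ is close to $\bar{a}=(\alpha,\cdots,\alpha)$ and that
$a_{1}\ne a_{2}$. Then \eqref{eqn-condition} holds for $g=0$ too. Indeed, in
this case $n\ge4$ and $\alpha>2/n$, so $\chi-(2\alpha-1)=(n-2)\alpha-1>0$.
But $V$ is maximal at both ends of $I$, hence constant on $I$. This contradicts
the claim.
\end{proof}

By the continuity in Theorem \ref{thm-AMN}, the concavity and the weak
inequalities for $V_{g,n}$ extend to real cone angles in $[0,2\pi)$.

\begin{remark}\label{rmk-sharp}
The exponents in Theorems \ref{thm-stableintro} and
\ref{thm-proportionalintro} cannot be increased for any $m$ and $d$. Let $A$ be
an abelian variety of dimension $m$ with an ample class $H$. Let
$T\cong\PP^{d}$ be a linear system in $|H|$, with hyperplane class $h$. For
small $a>0$, all pairs $(A,aD)$ with $D\in T$ are stable, and the relative log
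canonical class on $A\times T$ is $a(H+h)$. Hence
$\lambda_{a}=(m+1)H^{m}a^{m+1}h$. Both $V(a)^{1/((m+1)d)}$ and $W(a)$ are then
positive multiples of $a$.
\end{remark}

\begin{remark}\label{rmk-wall}
Here are two examples that cross the Calabi--Yau wall. For the points
$0,1,\infty,x$ on $\PP^{1}$ with equal weights $\alpha$, the weight is Fano
when $\alpha<1/2$ and stable when $1/2<\alpha\le1$. In the first range the
family $\PP^{1}\times\PP^{1}$ from the proof of Lemma \ref{lem-testcurve}
is already Fano, and in the second the lemma applies. One finds
\[
	W=\min\big(2\alpha,\;\tfrac{3}{2}-\alpha\big).
\]
So $W$ can have a corner on the wall.

For the generic plane curve $D$ of degree $k\ge4$, the weight $a$ of
$(\PP^{2},aD)$ is Fano when $0\le a<3/k$ (\cite{ADL}) and stable when
$3/k<a\le1$. Since $W(0)=0$, Theorem \ref{thm-proportionalintro} shows that
$W(a)/a$ is nonincreasing over both ranges together. For small $a$ the
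K-moduli space is the GIT quotient of the space of plane curves (\cite{ADL}).
Thus the volume of this one quotient bounds the volumes for all weights.
\end{remark}

\begin{remark}\label{rmk-surface}
The proportionality assumption in Theorem \ref{thm-proportionalintro} cannot be
dropped. Let $Z$ be the blow-up of the cone over a smooth quadric surface at
its vertex. Let $\xi$ be the hyperplane class, and let $h_{1},h_{2}$ be the
pull-backs of the two rulings. Then
\[
	\xi^{3}=2,\qquad\xi^{2}h_{1}=\xi^{2}h_{2}=\xi h_{1}h_{2}=1,\qquad
	h_{1}^{2}=h_{2}^{2}=0.
\]
The pencil $|h_{2}|$ defines a smooth morphism $Z\to\PP^{1}$ with fiber
$\mathbb{F}_{1}$, and $K_{Z/\PP^{1}}=-2\xi-h_{1}+h_{2}$. Let $D_{1}$ and $D_{2}$
be sums of eleven general members of $|\xi|$ and of $|h_{1}|$, respectively.
For rational $0<y\le1$ take the weights
$a=\big(\frac{3}{11},\frac{1+y}{11}\big)$.

Each component of $D_{1}+D_{2}$ meets each fiber in a smooth curve. At most
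three components of $D_{1}$ and one of $D_{2}$ pass through a point. So
$\Delta_{a}$ has multiplicity at most one on every fiber, and the fibers are
log canonical. The class $L=\xi+yh_{1}+h_{2}$ is relatively ample, so the
family is stable. We compute $V=L^{3}=5+9y$ and $v=L^{2}h_{2}=1+2y$. Therefore
\[
	W=\frac{9}{2}+\frac{1}{2(1+2y)}
\]
is strictly convex in $y$.

We have not treated Fano weights whose log canonical classes are not
proportional, and we do not know whether an analogue of Theorem
\ref{thm-stableintro} holds for them.
\end{remark}


\end{document}
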